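\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\size}{\operatorname{size}}

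\title{The density of dislocations in a pinned planar elastic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the ground state of the two-dimensional discrete Gaussian surface on a random substrate, with screw dislocations allowed at a core energy $E$. Combining a determinantal description of the dislocation-free ground state with a multiscale screening argument, we prove that the density of dislocations in the thermodynamic limit is $\exp(-(1+o(1))(6\pi E)^{2/3})$ as $E\to\infty$. This establishes, at zero temperature, the stretched exponential law predicted by Le Doussal and Giamarchi, and determines its constant.
\end{abstract}
\maketitle

\section{Introduction and main results}

Periodic elastic media pinned by quenched disorder are standard models for flux-line arrays, charge density waves and crystal surfaces grown on rough substrates \cite{CO82,TD90,GLD95}. When dislocations are excluded by hand, a planar medium of this kind is predicted to have a glassy phase, the two-dimensional Bragg glass, in which the variance of the displacement at distance $L$ grows like $(\log L)^2$. Physical media do admit dislocations, at a finite core energy $E$, and their density determines the range of scales on which the elastic description is valid.

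Zeng, Leath and Fisher \cite{ZLF99} argued, on numerical and heuristic grounds, that an optimally placed pair of dislocations in a sample of size $L$ has energy of order $-(\log L)^{3/2}$. Dislocations should therefore be present in the ground state for every $E$. As Le Doussal and Giamarchi \cite{LDG00} pointed out, the energy of one pair does not by itself say how many there are, because dislocations screen each other. From a renormalization group analysis they predicted that the mean spacing of dislocations grows like $\exp(cE^{2/3})$. Simulations have not been conclusive. Zeng and Leath \cite{ZL98} found a stretched exponential with exponent close to $0.7$, while the data of Middleton \cite{Mid98} were fitted by a pure exponential.

In this paper we settle the question for the solid-on-solid model on a disordered substrate, whose dislocations were studied numerically by Pfeiffer and Rieger \cite{PR00}. We prove that the exponent is $2/3$ and compute the constant in front of $E^{2/3}$. Rigorous results for this model without dislocations include the delocalization theorem of Garban and Sep\'ulveda \cite{GS24}. We are not aware of an earlier rigorous determination of the dislocation density.

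\medskip

We now define the model. Let $\T_N=(\Z/N\Z)^2$ with its nearest-neighbor edges, and let the substrate heights $(z_x)_{x\in\T_N}$ be independent and uniform on $[0,1)$. A \emph{configuration} is an integer-valued function $m$ on oriented edges with $m(y,x)=-m(x,y)$. The \emph{charge} $Q_m(f)$ of a face $f$ is the sum of $m$ counterclockwise around $f$. The number of dislocations and the energy of $m$ are
\begin{equation}\label{Eq.Hamiltonian}
D(m)=\sum_f|Q_m(f)|,\qquad H_E(m)=\frac12\sum_{\{x,y\}}\bigl(z_y-z_x+m(x,y)\bigr)^2+E\cdot D(m).
\end{equation}
If $m(x,y)=k_y-k_x$ for an integer-valued function $k$, then $D(m)=0$ and $H_E(m)$ is the Dirichlet energy of the surface $z+k$. A \emph{ground state} is a minimizer of $H_E$.

Our main result is the following.

\begin{theorem}\label{Thm.Main}
For every $\delta>0$ there exists $E_0$ such that the following holds for each $E\geq E_0$. Almost surely, every sequence of ground states $m_N$ on $\T_N$ satisfies
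\begin{equation*}
e^{-(1+\delta)(6\pi E)^{2/3}}\leq\liminf_{N\to\infty}\frac{D(m_N)}{N^2}\leq\limsup_{N\to\infty}\frac{D(m_N)}{N^2}\leq e^{-(1-\delta)(6\pi E)^{2/3}}.
\end{equation*}
\end{theorem}

\begin{remark}
The number of dislocations in a ground state is nonincreasing in $E$. Hence their density is positive for every finite core energy, and the model has no topologically ordered ground state.
\end{remark}

\begin{remark}
The exponent in Theorem~\ref{Thm.Main} equals $(36\pi^2E^2)^{1/3}$. The linearized calculation in \cite{LDG00}, applied to this model, gives $32$ in place of $36$. We explain the difference in Section~\ref{Section6.2}.
\end{remark}

We prove Theorem~\ref{Thm.Main} by estimating the energy that the system gains when dislocations are allowed. Any configuration is obtained from the best dislocation-free one by adding unit flows along paths, with a dislocation at each end. The cost of a path is controlled by a potential which is a linear statistic of a uniform spanning tree. This potential behaves like a branching random walk whose increment at scale $e^k$ has variance $k/(8\pi^2)$. For the lower bound, we find one profitable path in each of many disjoint boxes. The upper bound is the main difficulty. The potential is unbounded at large scales, and its deep wells come in clusters, so there are far more profitable paths than dislocations. We show that all paths leaving a given box can be made unprofitable at a total price that is only polynomial in $E$, and we pay this price at the largest scale on which a cluster becomes visible.

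Several of our tools come from earlier work. The spanning tree arises from the tiling of the Jacobian of a graph by parallelepipeds \cite{MZ08,ABKS14}; see also \cite{BHN97}. Our estimates for its linear statistics are in the tradition of \cite{CL95,Sos02}, and use commutators as in \cite{BD14}. The barrier and second moment arguments follow those for branching random walks and free fields with scale-dependent variance \cite{FZ12,Kis15,AO16}. The screening estimate rests on the statistical tilt symmetry, which is familiar in the physics literature \cite{HF94}. Its use to control arbitrarily many interacting dislocations is the main new step.

\medskip

The paper is organized as follows. Section~\ref{Sec.Prelim} rewrites the model in terms of flows and introduces the spanning tree. Section~\ref{Sec.Moments} proves exponential moment bounds for the potential, and Section~\ref{Sec.Screening} proves the screening estimate. Section~\ref{Sec.Gain} derives matching bounds on the energy gain. Section~\ref{Sec.Density} deduces Theorem~\ref{Thm.Main} and compares it with the prediction of \cite{LDG00}.

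\section{Definitions and preliminary results}\label{Sec.Prelim}

In this section we reduce the problem to an optimization over integer flows and describe the law of the costs in it. We write $|x|$ for the $\ell^\infty$ distance from $x$ to $0$ on $\T_N$, and put $\ang{x}=1+|x|$ and $B(x,R)=\{y:|y-x|\leq R\}$. When measuring distances we identify an edge with its midpoint. The letters $c,C$ denote positive universal constants.

\subsection{Flows and the energy gain}\label{Section2.1}

A \emph{flow} is an antisymmetric real function on the oriented edges $e=(e^-,e^+)$ of $\T_N$. The inner product $\ang{f,g}$ of two flows is the sum of $fg$ over unoriented edges, and $\|f\|$ is the associated norm. We set
\[
\nabla u(e)=u(e^+)-u(e^-),\qquad \Div f(x)=\sum_{e:\,e^-=x}f(e),\qquad \Delta=\Div\nabla .
\]
For a walk $\gamma$ and a function $f$ on oriented edges, $f(\gamma)$ is the sum of $f$ along $\gamma$. A \emph{path} is a walk with at least one edge and no repeated vertex.

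\begin{definition}\label{Def.Gain}
Let $\calZ$ be the space of divergence-free flows, and let $\Lambda$ be the lattice of integer flows in $\calZ$. Its Voronoi cell is the symmetric convex body
\[
\calV=\{r\in\calZ:\ \ang{r,j}+\tfrac12\|j\|^2\geq0\text{ for all }j\in\Lambda\}.
\]
Throughout the paper, $r$ is a uniformly distributed point of $\calV$. The \emph{cost} of an oriented edge is $w(e)=\frac12+r(e)$, and the \emph{energy gain} is
\begin{equation}\label{Eq.Gain}
\Gamma_N(E)=\max_j\Bigl(-\ang{r,j}-\tfrac12\|j\|^2-E\|\Div j\|_1\Bigr)\geq0,
\end{equation}
where the maximum is over all integer flows.
\end{definition}

For the unit flow along a path $\gamma$, the expression in (\ref{Eq.Gain}) equals $-w(\gamma)-2E$. The next lemma relates the gain to the ground state energy $\calH_N(E)=\min_mH_E(m)$.

\begin{lemma}\label{Lem.Reduction}
For all $E,E'\geq0$ we have
\[
\bigl|\E[\calH_N(E')-\calH_N(E)]-\E[\Gamma_N(E)-\Gamma_N(E')]\bigr|\leq CN.
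\]
\end{lemma}
\begin{proof}
For $b\in\calZ$, let $F(b,E)$ be the minimum of $\frac12\|b+j\|^2+E\|\Div j\|_1$ over integer flows $j$. It depends only on $b$ modulo $\Lambda$, and $F(r,E)=\frac12\|r\|^2-\Gamma_N(E)$. Rotate each edge onto its dual edge, and identify the dual torus with $\T_N$. Then $m$ becomes an integer flow whose divergence is, up to sign, $Q_m$, and $\nabla z$ becomes a flow $b_0\in\calZ$. Thus $\calH_N(E)=F(b_0,E)$.

The total fluxes in the two coordinate directions define a surjective homomorphism from $\calZ/\Lambda$ to $(\R/\Z)^2$. Its kernel consists of the classes of rotated gradients, and $b_0$ is Haar distributed on this kernel. Let $b_1$ be an independent constant flow whose pair of fluxes is uniform on $[0,1)^2$, so that $\|b_1\|^2\leq2$. Then $b_0+b_1$ is Haar distributed on $\calZ/\Lambda$, as is $r$. The function $\sqrt{2F(\cdot,E)}$ is $1$-Lipschitz, and $F(b_0,E)\leq\frac12\|b_0\|^2\leq N^2$. Hence $|F(b_0+b_1,E)-F(b_0,E)|\leq CN$, and the lemma follows.
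\end{proof}

\subsection{The spanning tree}\label{Section2.2}

By the definition of $\calV$, every simple cycle has nonnegative cost, and crossing an edge in both directions costs $1$. So every closed walk has nonnegative cost. Fix a root $o\in\T_N$, let $d(x)$ be the least cost of a walk from $x$ to $o$, and put $\xi=r+\nabla d$. Then
\begin{equation}\label{Eq.Triangle}
w(\gamma)\geq d(x)-d(y)\quad\text{for every walk $\gamma$ from $x$ to $y$}.
\end{equation}
For a single edge, in its two orientations, this says that $|\xi|\leq\frac12$.

Let $\Pi$ be the orthogonal projection onto gradients, whose kernel is $\calZ$. The following proposition is a form of the tiling in \cite{MZ08,ABKS14}. We include a direct proof.

\begin{proposition}\label{Prop.Tree}
Almost surely, the oriented edges on which $\xi=-\frac12$ form a spanning tree $T$ directed towards $o$. The tree $T$ is uniformly distributed. Given $T$, the values of $\xi$ on the remaining edges are independent and uniform on $[-\frac12,\frac12]$.
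\end{proposition}
\begin{proof}
For a spanning tree $T$, let $\mathcal{C}_T$ be the cube of flows that are bounded by $\frac12$ and equal $-\frac12$ on the edges of $T$ directed towards $o$. Every $r\in\calV$ has a tree $T$ of cheapest paths to $o$. For this tree $\xi\in\mathcal{C}_T$ and $r=(1-\Pi)\xi$.

Conversely, let $\tilde\xi\in\mathcal{C}_T$, and write $\tilde\xi=r+\nabla\tilde d$ with $r\in\calZ$ and $\tilde d(o)=0$. For $j\in\Lambda$ we have $\ang{r,j}=\ang{\tilde\xi,j}\geq-\frac12\|j\|^2$, so $r\in\calV$. A walk $\gamma$ from $x$ to $o$ costs $\tilde d(x)+(\frac12+\tilde\xi)(\gamma)$. The second term is nonnegative and vanishes for the path in $T$, so $\tilde d=d$ and $\tilde\xi=\xi$. It follows that the sets $(1-\Pi)\mathcal{C}_T$ cover $\calV$, and that the images of the relative interiors of the cubes are disjoint.

The fundamental cycles $c_e$, $e\notin T$, form a basis of $\Lambda$. On $\mathcal{C}_T$, the quantity $\ang{r,c_e}=\ang{\xi,c_e}$ equals $\xi(e)$ plus a constant. Hence $1-\Pi$ maps $\mathcal{C}_T$ affinely and bijectively onto a translate of a fundamental parallelepiped of the lattice dual to $\Lambda$. The volume of this parallelepiped does not depend on $T$, which proves the proposition.
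\end{proof}

For a function $u$ on $\T_N$, let $\bar u(e)=\frac12(u(e^-)+u(e^+))$ and define the centered linear statistic
\begin{equation}\label{Eq.X}
X(u)=\sum_xu(x)\eta(x)=\sum_{e\in T}\bar u(e)-\E\sum_{e\in T}\bar u(e),\qquad \eta(x)=\frac{\deg_T(x)-\E\deg_T(x)}{2}.
\end{equation}
Let $a_N$ be the solution of $\Delta a_N=\mathbf{1}_{\{0\}}-N^{-2}$ with $a_N(0)=0$. It is even and nonnegative, being half of the effective resistance to $0$.

We shall separate $\xi$ into its part on the tree and its part off the tree. Let $\zeta$ be the flow that equals $\xi$ off $T$ and vanishes on $T$. Each vertex other than $o$ has one outgoing edge in $T$, and $\E\deg_T(x)=2-2N^{-2}$. Therefore
\[
\Delta d=\Div\xi=\eta+\Div\zeta+\mathbf{1}_{\{o\}}-N^{-2}.
\]
Solving this equation gives
\begin{equation}\label{Eq.Potential}
d(x)-d(y)=X(u_{x,y})-\ang{\zeta,\nabla u_{x,y}}+u_{x,y}(o),\qquad u_{x,y}=a_N(\cdot-x)-a_N(\cdot-y).
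\end{equation}

\subsection{Known results}\label{Section2.3}

We list the facts that we use without proof.

\smallskip
\noindent(F1) \emph{Potential kernel.} Uniformly in $N$, the standard heat kernel estimates on the torus give
\[
\Bigl|a_N(x)-\frac{\log\ang{x}}{2\pi}\Bigr|\leq C,\qquad|\nabla a_N(x)|\leq\frac{C}{\ang{x}},\qquad|\nabla\nabla a_N(x)|\leq\frac{C}{\ang{x}^2}.
\]
As $N\to\infty$, $a_N$ converges pointwise to the potential kernel $a$ of $\Z^2$. With $|\cdot|_2$ the Euclidean norm, $a(x)=\frac1{2\pi}\log|x|_2+\mathrm{const}+O(|x|^{-2})$. The first and second differences of $a$ equal the corresponding derivatives of $\frac1{2\pi}\log|x|_2$ up to $O(|x|^{-2})$ and $O(|x|^{-3})$, respectively \cite{FU96}.

\smallskip
\noindent(F2) \emph{Transfer current theorem} \cite{BP93}. If a spanning tree is chosen with probability proportional to $\exp(\sum_{e\in T}f(e))$, then its edges form a determinantal process whose kernel is the orthogonal projection onto $e^{f/2}\operatorname{Ran}\Pi$. The entries of $\Pi$ are, up to sign, second differences of $a_N$. In particular $|\Pi(e,e')|\leq C\ang{e-e'}^{-2}$, and the uniform tree $T$ converges locally to the uniform spanning tree $U$ of $\Z^2$.

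\smallskip
\noindent(F3) \emph{Negative association} \cite{FM92}. Increasing functions of $T$ that depend on disjoint sets of edges have nonpositive covariance.

\smallskip
\noindent(F4) \emph{Borell's lemma} \cite{Bor74}. If $Y$ is a linear function of a uniform point of a convex body, then $\P(|Y|>t\,(\E Y^2)^{1/2})\leq2e^{-ct}$ for all $t\geq0$.

\smallskip
\noindent(F5) \emph{Intrinsic balls} \cite[Theorem 1.1]{BM11}. Let $B_U(R)$ be the ball of radius $R$ around $0$ in the graph metric of $U$. Let $g(R)$ be the growth function of loop-erased random walk, which is $R^{5/4+o(1)}$ by \cite{Ken00}. Then $B_U(g(R)/\lambda)\subseteq B(0,R)\subseteq B_U(\lambda g(R))$ with probability tending to $1$ as $\lambda\to\infty$, uniformly in $R\geq1$.

\section{Exponential moment bounds}\label{Sec.Moments}

In this section we show that the statistics $X(u)$ have nearly Gaussian Laplace transforms, and we compute their variances. From now on $n$ is a large integer, $e^n$ is the largest length scale under consideration, and $N$ is sufficiently large depending on $n$. All error terms are uniform in such $N$.

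\subsection{Gaussian approximation}\label{Section3.1}

The test functions that we need are large in supremum norm, but vary slowly on a logarithmic scale.

\begin{definition}
A function $u$ on $\T_N$ is \emph{$\lambda$-admissible} if $u=u_1+u_2$, where for some $x_1,x_2\in\T_N$ and all edges $e$,
\[
|\nabla u_i(e)|\leq\lambda\min\bigl(\ang{e-x_i}^{-1},\,e^n\ang{e-x_i}^{-2}\bigr),\qquad i=1,2.
\]
\end{definition}

\begin{proposition}\label{Prop.Laplace}
There exists $\lambda_*>0$ such that every $\lambda$-admissible $u$ with $\lambda\leq\lambda_*$ satisfies
\[
\Bigl|\log\E e^{X(u)}-\tfrac12\Var X(u)\Bigr|\leq C\lambda^3n^2.
\]
\end{proposition}
\begin{proof}
Put $f=\bar u$, which we also regard as a multiplication operator, and let $\psi(t)=\log\E e^{tX(u)}$. Since $\psi(0)=\psi'(0)=0$, it is enough to show that $|\psi''(t)-\psi''(0)|\leq C\lambda^3n^2$ for $t\in[0,1]$. By (F2),
\[
\psi''(t)=\operatorname{Tr}(f^2P)-\operatorname{Tr}(fPfP)=\|(1-P)fP\|_{\HS}^2,
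\]
where $P$ is the orthogonal projection onto the range of the idempotent $\widetilde\Pi=e^{tf/2}\Pi e^{-tf/2}$. In Step~1 we compare $\widetilde\Pi$ with $\Pi$, and in Step~2 we pass from $\widetilde\Pi$ to $P$.

\medskip
\noindent\textbf{Step 1.} For distinct edges $e,e'$, let $h=|e-e'|$ and $\rho_i=\min(\ang{e-x_i},\ang{e'-x_i})$. Starting from the one nearer to $x_i$, we can join the two edges by a walk of length at most $Ch$ whose $l$-th edge $e_l$ satisfies $\ang{e_l-x_i}\geq c(\rho_i+l)$. Hence
\[
|\bar u_i(e)-\bar u_i(e')|\leq C\lambda\min(1,e^n/\rho_i)\log(1+h/\rho_i).
\]
Using $e^{p+q}\leq\frac12(e^{2p}+e^{2q})$ and taking $\lambda_*$ small, we obtain
\begin{equation}\label{Eq.Increment}
e^{|f(e)-f(e')|}-1\leq C\lambda(\omega_1+\omega_2),\qquad\omega_i=\min(1,e^n/\rho_i)\cdot\min\bigl(h/\rho_i,(h/\rho_i)^{1/4}\bigr).
\end{equation}

The matrix with off-diagonal entries $h^{-2}\omega_i$ has bounded operator norm, by the Schur test with the weight $\ang{e-x_i}^{-1}$. Indeed, let $\rho=\ang{e-x_i}$ and consider $\sum_{e'}h^{-2}\omega_i\ang{e'-x_i}^{-1}$. For $l\in\Z$, the edges $e'$ with $2^l\rho\leq\ang{e'-x_i}<2^{l+1}\rho$ contribute at most $C2^{-3|l|/4}\rho^{-1}$. Next, summing first over the edge that is farther from $x_i$, we find
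\[
\sum_{e\neq e'}\frac{\omega_i^2}{h^4}\leq C\sum_{\rho\geq1}\min(1,e^n/\rho)^2\,\frac{\log(2\rho)}{\rho}\leq Cn^2,\qquad
\sum_{e\neq e'}\frac{\omega_i^4}{h^4}\leq C\sum_{\rho\geq1}\frac{\min(1,e^n/\rho)^4}{\rho}\leq Cn.
\]
Together with (\ref{Eq.Increment}) and $|\Pi(e,e')|\leq Ch^{-2}$, these three bounds give
\begin{equation}\label{Eq.ThreeBounds}
\|\widetilde\Pi-\Pi\|_{\mathrm{op}}\leq C\lambda,\qquad\|[f,\Pi]\|_{\HS}\leq C\lambda n,\qquad\|[f,\widetilde\Pi-\Pi]\|_{\HS}\leq C\lambda^2n^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We have $\widetilde\Pi P=P$ and $(1-P)\widetilde\Pi=0$. Therefore
\[
(1-\Pi)P=(1-\Pi)(\widetilde\Pi-\Pi)P,\qquad(1-P)\Pi=(1-P)(\Pi-\widetilde\Pi).
\]
As $P-\Pi=(1-\Pi)P-\Pi(1-P)$, it follows that $\|P-\Pi\|_{\mathrm{op}}\leq C\lambda$. The same two relations give $(1-P)fP=(1-P)[f,\widetilde\Pi]P$. By (\ref{Eq.ThreeBounds}), this operator is within $C\lambda^2n$ in Hilbert--Schmidt norm of $(1-\Pi)[f,\Pi]\Pi$. The latter has Hilbert--Schmidt norm $\psi''(0)^{1/2}\leq C\lambda n$. Squaring yields $|\psi''(t)-\psi''(0)|\leq C\lambda^3n^2$.
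\end{proof}

\subsection{Decomposition into scales}\label{Section3.2}

We next cut the potential kernel along its level sets.

\begin{definition}
For $0\leq k\leq n$, let $a^{(k)}=\max(a_N,\frac{k}{2\pi})$, and for $k\geq1$ let $\ell_k=a^{(k-1)}-a^{(k)}$. For $0\leq s\leq t\leq n$, define
\[
X_k(x)=X(\ell_k(\cdot-x)),\qquad S_{s,t}(x)=\sum_{s<k\leq t}X_k(x),\qquad V_t(x,y)=X\bigl(a^{(t)}(\cdot-x)-a^{(t)}(\cdot-y)\bigr).
\]
\end{definition}

By (F1), the function $\ell_k$ is nonpositive and supported in $B(0,Ce^k)$, and $|\nabla\ell_k|\leq Ce^{-k}$. Telescoping gives
\begin{equation}\label{Eq.Telescope}
S_{s,t}(x)-S_{s,t}(y)=V_s(x,y)-V_t(x,y).
\end{equation}
Since $a^{(0)}=a_N$, we can rewrite (\ref{Eq.Potential}) as
\begin{equation}\label{Eq.Decomposition}
d(x)-d(y)=S_{0,t}(x)-S_{0,t}(y)+V_t(x,y)+W(x,y),
\end{equation}
where $W(x,y)=u_{x,y}(o)-\ang{\zeta,\nabla u_{x,y}}$.

\begin{proposition}\label{Prop.Gaussian}
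Fix $M>0$. Suppose that $|x-y|\leq2e^n$, that $0\leq s\leq n$ satisfies $e^s\leq\ang{x-y}$, and that $|\nu_k|,|\nu_k'|\leq Mn^{-1/2}$. Then
\[
\log\E\exp\Bigl(\sum_{k=1}^n\nu_kX_k(x)+\sum_{k=1}^s\nu'_kX_k(y)\Bigr)=\frac1{16\pi^2}\Bigl(\sum_{k=1}^nk\nu_k^2+\sum_{k=1}^sk(\nu_k')^2\Bigr)+O_M(n^{1/2}).
\]
\end{proposition}
\begin{proof}
Let $\lambda=Mn^{-1/2}$, $v=\sum_k\nu_k\ell_k(\cdot-x)$ and $v'=\sum_k\nu_k'\ell_k(\cdot-y)$. The function $v$ is a $\lambda$-Lipschitz function of $a_N(\cdot-x)$ and vanishes outside $B(x,Ce^n)$. The same holds for $v'$ with $y$ in place of $x$, so $v+v'$ is $C\lambda$-admissible. By Proposition~\ref{Prop.Laplace}, it remains to prove
\begin{equation}\label{Eq.Variances}
\Var X(v)=\frac1{8\pi^2}\sum_kk\nu_k^2+O(\lambda^2n^{3/2}),\qquad\Cov(X(v),X(v'))=O(\lambda^2n^{3/2}).
\end{equation}
The supports of these functions stay bounded as $N\to\infty$, so we may compute on $\Z^2$.

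\medskip
\noindent\textbf{Step 1.} Let $\kappa(h)=\Cov(\eta(0),\eta(h))$. Each vertex meets two horizontal and two vertical edges, so (F1) and (F2) give
\[
\kappa(h)=-\sum_{i,j=1}^2\Bigl(\partial_i\partial_j\frac{\log|h|_2}{2\pi}\Bigr)^2+O(|h|^{-5})=-\frac1{2\pi^2|h|_2^4}+O(|h|^{-5}).
\]
Also $\sum_h\kappa(h)=0$, because $\Pi$ is a projection. Hence, for $q\in[-\pi,\pi]^2$,
\[
\hat\kappa(q)=\sum_h\kappa(h)(\cos(q\cdot h)-1)=\frac{|q|_2^2}{4\pi}\log\frac1{|q|_2}+O(|q|_2^2).
\]
Dividing by the symbol of $-\Delta$, we get $\Cov(X(u),X(u'))=\ang{\mathcal{M}\nabla u,\nabla u'}$ for finitely supported $u,u'$. Here $\mathcal{M}$ acts on each component of a flow as a Fourier multiplier with symbol $\frac1{4\pi}\log(1/|q|_2)+O(1)$.

\medskip
\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{Eq.Eigen}
\bigl\|(\mathcal{M}-\tfrac{k}{4\pi})\nabla\ell_k\bigr\|\leq C.
\end{equation}
First, $\|\nabla\ell_k\|\leq C$ and $\|\nabla\ell_k\|_1\leq Ce^k$. For $l\geq0$, the frequencies $|q|_2\leq e^{-k-l}$ therefore contribute at most $Ce^{-2l}$ to $\|\nabla\ell_k\|^2$. Second, by (F1), $\nabla\ell_k$ equals $\nabla a$ in an annulus with radii of order $e^k$ and vanishes outside it, except on $O(e^k)$ edges within a bounded distance of its boundary. This gives $\|\nabla\ell_k(\cdot+h)-\nabla\ell_k\|^2\leq C|h|e^{-k}$. Averaging over $|h|\leq Ce^{k-l}$, we see that the frequencies $|q|_2\geq e^{-k+l}$ contribute at most $Ce^{-l}$. Summing over $l$ with the weight $(1+l)^2$ proves (\ref{Eq.Eigen}).

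\medskip
\noindent\textbf{Step 3.} Since $\|\nabla v\|\leq C\lambda n^{1/2}$, the bound (\ref{Eq.Eigen}) implies, for every site $x'$,
\begin{equation}\label{Eq.Cov}
\Cov(X_k(x'),X(v))=\frac{k}{4\pi}\ang{\nabla\ell_k(\cdot-x'),\nabla v}+O(\lambda n^{1/2}).
\end{equation}
For $x'=x$, the description of $\nabla\ell_k$ in Step~2 shows that the inner product is
\[
\nu_k\ang{\nabla\ell_k,\nabla a}+O(\lambda e^{-k})=-\nu_k\ell_k(0)+O(\lambda e^{-k})=\frac{\nu_k}{2\pi}+O(\lambda e^{-k}).
\]
For $x'=y$ and $k\leq s$, its absolute value is at most $C\lambda e^{-k}\sum_{y'\in B(y,Ce^k)}\ang{y'-x}^{-1}\leq C\lambda e^{k-s}$. Multiplying (\ref{Eq.Cov}) by $\nu_k$ or $\nu'_k$ and summing over $k$ gives (\ref{Eq.Variances}).
\end{proof}

\subsection{Tail bounds}\label{Section3.3}

We conclude the section with two cruder estimates. Call a site $x$ \emph{rough} if $|V_k(x,y)|>n^{7/5}$ or $|W(x,y)|>n^{7/5}$ for some $0\leq k\leq n$ and some $y\in B(x,e^k)$.

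\begin{lemma}\label{Lem.Tails}
For all large $n$ and every site $x$,
\[
\P\Bigl(x\text{ is rough, or }\max_{y\in B(x,e^n)}|d(y)-d(x)|>n^2\Bigr)\leq\exp(-n^{21/20}).
\]
\end{lemma}
\begin{proof}
Let $R=e^k$, $y\in B(x,R)$ and $v=a^{(k)}(\cdot-x)-a^{(k)}(\cdot-y)$. By (F1), at distance $\rho$ from $x$ we have $|v|\leq CR/(R+\rho)$ and $|\nabla v|\leq CR/(R+\rho)^2$. Thus $v$ is $C$-admissible. Moreover, $\|v(\cdot+h)-v\|_2^2$ is at most $C|h|^2$ for $|h|\leq R$, and at most $CR^2\log(2|h|/R)$ for $|h|>R$. By (F2),
\[
\Var X(v)=\frac12\sum_{e,e'}\Pi(e,e')^2(\bar v(e)-\bar v(e'))^2\leq C\sum_{h\neq0}\frac{\|v(\cdot+h)-v\|_2^2}{|h|^4}\leq Cn.
\]
Proposition~\ref{Prop.Laplace} applied to $\pm n^{-1/3}v$ now gives
\[
\P(|V_k(x,y)|>n^{7/5})\leq2\exp(-n^{16/15}+Cn).
\]
In the same way, the bound $\Var S_{0,n}(y)\leq Cn^2$ from (\ref{Eq.Variances}) gives
\[
\P(|S_{0,n}(y)|>n^2/4)\leq2\exp(-n^{5/3}/4+Cn^{4/3}).
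\]
Finally, (F1) gives $|u_{x,y}(o)|\leq Cn$ and $\|\nabla u_{x,y}\|^2=2a_N(x-y)\leq Cn$. Given $T$, the entries of $\zeta$ are independent, centered and bounded. Hoeffding's inequality therefore yields $\P(|W(x,y)|>n^{7/5})\leq2\exp(-cn^{9/5})$. The lemma follows from a union bound over $k$ and $y$, together with (\ref{Eq.Decomposition}) for $t=n$.
\end{proof}

\begin{lemma}\label{Lem.Curl}
If $R\geq1$, $N\geq10R$, and $A\in\calZ$ is supported on the edges of $B(x,R)$, then
\[
\E\ang{A,r}^2\leq C\|A\|_\infty^2R^2\log(2R).
\]
\end{lemma}
\begin{proof}
The variable $\ang{A,r}$ is centered and does not depend on the root, so we may assume that $|o-x|\geq3R$. As $A$ is orthogonal to gradients,
\[
\ang{A,r}=\ang{A,\xi}=\ang{A,\zeta}-\tfrac12Y,\qquad Y=\sum_{e\in T}A(e),
\]
with the edges of $T$ directed towards $o$. The first term has variance at most $\|A\|^2$.

By the directed matrix-tree theorem, $\E e^{tY}$ is proportional to the determinant of the matrix $\sum_ee^{tA(e)}\mathbf{1}_{e^-}(\mathbf{1}_{e^-}-\mathbf{1}_{e^+})^{\mathsf{T}}$ with the row and column of $o$ removed, the sum being over oriented edges. At $t=0$ its inverse is $G(y,y')=a_N(y-o)+a_N(y'-o)-a_N(y-y')$. Differentiating the logarithm of the determinant twice, we get
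\[
\Var Y=\sum_eA(e)^2L(e,e)-\sum_{e,e'}A(e)A(e')L(e,e')L(e',e),
\]
where $L(e,e')=G(e^-,e'^-)-G(e^+,e'^-)$. By (F1) and the choice of $o$, we have $|L(e,e')|\leq C\ang{e-e'}^{-1}$ on the support of $A$. Summing gives the claim.
\end{proof}

\section{Screening}\label{Sec.Screening}

In this section we develop the tool that controls many dislocations at once. The idea is to raise the costs of some edges until no path is profitable, and to bound the gain by the total increase.

\subsection{Tolls}\label{Section4.1}

A \emph{toll} is a nonnegative function $\tau$ on oriented edges. Its \emph{size} is
\[
\size(\tau)=\sum_e\Psi(\tau(e)),\qquad\Psi(t)=\max_{p\in\Z_{\geq0}}\Bigl(pt-\frac{p(p-1)}2\Bigr),
\]
where the sum is over oriented edges. We have $\Psi(0)=0$ and $0\leq\Psi(t)\leq(1+t)^2$. The size of a pointwise maximum of tolls is at most the sum of their sizes.

\begin{lemma}\label{Lem.Duality}
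If $\tau$ is a toll such that $(w+\tau)(\gamma)\geq-2E$ for every path $\gamma$, then $\Gamma_N(E)\leq\size(\tau)$.
\end{lemma}
\begin{proof}
Let $j$ be an integer flow, and orient each edge so that $j(e)\geq0$. We can write $j$ as a sum of unit flows along directed cycles and along $\frac12\|\Div j\|_1$ directed paths. Cycles have nonnegative cost, so $\sum_ej(e)(w+\tau)(e)\geq-E\|\Div j\|_1$. Therefore
\[
-\ang{r,j}-\tfrac12\|j\|^2-E\|\Div j\|_1\leq\sum_e\Bigl(j(e)\tau(e)-\frac{j(e)(j(e)-1)}2\Bigr)\leq\size(\tau).\qedhere
\]
\end{proof}

\subsection{The screening estimate}\label{Section4.2}

Set $K=2n^2$ and $R_s=\lceil e^s/10\rceil$. The next proposition makes it expensive to cross a box, using a toll whose size is polynomial in $n$ however large the box is.

\begin{proposition}\label{Prop.Screening}
Let $n$ be large. For every site $x$ and every $0\leq s\leq n$, there is a random toll $\tau_{x,s}$ with the following properties.
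\begin{enumerate}
\item[(a)] Every walk $\gamma$ in $B(x,2R_s)$ from $y$ to $y'$ satisfies
\[
(w+\tau_{x,s})(\gamma)\geq\frac{2K|y-y'|}{R_s}-K.
\]
\item[(b)] Every event $\mathcal{E}$ satisfies $\E[\size(\tau_{x,s})\mathbf{1}_{\mathcal{E}}]\leq n^5\,\P(\mathcal{E})+e^{-3n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In Step~1 we attach a toll to any divergence-free flow. In Step~2 we choose four such flows and verify (a), and in Step~3 we verify (b).

\medskip
\noindent\textbf{Step 1.} Fix a deterministic $A\in\calZ$. Let $j\in\Lambda$ be such that $r'=r-A+j$ lies in $\calV$. Translations preserve the Haar measure of $\calZ/\Lambda$, so $r'$ has the same law as $r$. Define $d'$ and $\xi'=r'+\nabla d'$ from $r'$ as in Section~\ref{Section2.2}, and put
\[
\phi=r-A+\nabla d'=\xi'-j,\qquad\tau^A(e)=\max\bigl(0,-\tfrac12-\phi(e)\bigr).
\]
Then $w+\tau^A\geq A-\nabla d'$. Hence every walk $\gamma$ from $y$ to $y'$ satisfies
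\begin{equation}\label{Eq.Tilted}
(w+\tau^A)(\gamma)\geq A(\gamma)+d'(y)-d'(y').
\end{equation}
The two orientations of an edge $e$ together contribute $\max_{p\in\Z}(-p\phi(e)-\frac12p^2)$ to $\size(\tau^A)$. Since $|\phi(e)+j(e)|\leq\frac12$, this maximum is attained at $p=j(e)$. Using $\ang{\nabla d',j}=0$ and $r\in\calV$, we conclude that
\begin{equation}\label{Eq.Size}
\size(\tau^A)=\ang{A,j}-\ang{r,j}-\tfrac12\|j\|^2\leq\ang{A,j}=\|A\|^2+\ang{A,r'}-\ang{A,r}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} Write $R=R_s$ and $B=B(x,2R)$. For each of the four lattice directions, choose $A\in\calZ$ that agrees on $B$ with the constant flow of strength $2K/R$ in that direction, is supported in $B(x,6R)$, and satisfies $\|A\|_\infty\leq CK/R$. Such a flow is obtained as the rotated gradient of a linear function on the faces multiplied by a Lipschitz cutoff.

Let $\Omega$ be the event that each of the four potentials $d'$ oscillates by at most $K$ on $B$. By Lemma~\ref{Lem.Tails}, $\P(\Omega^c)\leq4\exp(-n^{21/20})$. On $\Omega$, let $\tau_{x,s}$ be the maximum of the four tolls $\tau^A$. One of the four flows has $A(\gamma)=2K|y-y'|/R$, so (a) follows from (\ref{Eq.Tilted}). On $\Omega^c$, let $\tau_{x,s}=|r|+2K$ on the edges of $B$, and let it vanish elsewhere. Then $w+\tau_{x,s}\geq2K$ on these edges, and (a) holds again.

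\medskip
\noindent\textbf{Step 3.} We have $\|A\|^2\leq Cn^4$, and Lemma~\ref{Lem.Curl} gives $\E\ang{A,r}^2\leq Cn^5$. By (F4), each of $|\ang{A,r}|$ and $|\ang{A,r'}|$ exceeds $n^4$ with probability at most $2\exp(-cn^{3/2})$. So (\ref{Eq.Size}) yields
\[
\P(\size(\tau_{x,s})>n^5)\leq5\exp(-n^{21/20}).
\]
The inequality $\|r\|\leq\|\xi\|$ and the symmetries of the torus give $\E r(e)^2\leq\frac14$, so $\E r(e)^4\leq C$ by (F4). Together with (\ref{Eq.Size}), this shows that $\E\size(\tau_{x,s})^2\leq e^{Cn}$. By the Cauchy--Schwarz inequality, the event $\{\size(\tau_{x,s})>n^5\}$ contributes at most $e^{-3n}$ to the mean of the size. This proves (b).
\end{proof}

\section{Asymptotics of the energy gain}\label{Sec.Gain}

The goal of this section is to prove the following estimate.

\begin{proposition}\label{Prop.Gain}
For every $\delta>0$ and all sufficiently large $E$,
\[
e^{-(1+\delta)(6\pi E)^{2/3}}\leq\liminf_{N\to\infty}\frac{\E\Gamma_N(E)}{N^2}\leq\limsup_{N\to\infty}\frac{\E\Gamma_N(E)}{N^2}\leq e^{-(1-\delta)(6\pi E)^{2/3}}.
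\]
\end{proposition}

In both parts of the proof we fix a small $\e>0$ and write
\begin{equation}\label{Eq.Lambda}
\sigma_k=\Bigl(\frac{k+\e n}{8\pi^2}\Bigr)^{1/2},\qquad\lambda_k=\frac2{\sigma_k},\qquad c_*=\frac{\sqrt2}{3\pi}.
\end{equation}
The sequence $\lambda_k$ is decreasing and is $O_\e(n^{-1/2})$. We also have $2(E/c_*)^{2/3}=(6\pi E)^{2/3}$. The error terms $o(\cdot)$ refer to $n\to\infty$. They may depend on $\e$, but not on sites or scale indices.

\subsection{The upper bound}\label{Section5.1}

Take $n=\lfloor(E/c_*)^{2/3}/(1+2\e)\rfloor$ and define the barrier $\beta_s=2\sum_{s<k\leq n}\sigma_k$. Comparison with an integral gives $\beta_0\leq c_*((1+\e)n+1)^{3/2}$. Hence, for large $E$,
\begin{equation}\label{Eq.Barrier}
\beta_0+n^{7/5}\leq E.
\end{equation}
In Step~1 we identify the boxes that need to be screened. In Step~2 we build a toll and bound its size, and in Step~3 we check that it leaves no profitable path.

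\medskip
\noindent\textbf{Step 1.} For $0\leq s<t\leq n$, call a site $x$ \emph{$(s,t)$-bad} if, for one choice of sign,
\[
\pm S_{s,t}(x)\geq\beta_s-2n^{7/5}\quad\text{and}\quad\pm S_{k,t}(x)\leq\beta_k+2n^{7/5}\text{ for all }s<k<t.
\]
We claim that
\begin{equation}\label{Eq.Bad}
\P(x\text{ is $(s,t)$-bad})\leq e^{-2(n-s)+o(n)}.
\end{equation}
Consider the plus sign, the other case being identical. On this event, summation by parts gives
\begin{align*}
\sum_{s<k\leq t}\lambda_kX_k(x)&=\lambda_{s+1}S_{s,t}(x)-\sum_{s<k<t}(\lambda_k-\lambda_{k+1})S_{k,t}(x)\\
&\geq\lambda_{s+1}\beta_s-\sum_{s<k<t}(\lambda_k-\lambda_{k+1})\beta_k-4\lambda_1n^{7/5}\\
&=\sum_{s<k\leq t}\lambda_k(\beta_{k-1}-\beta_k)+\lambda_t\beta_t-o(n).
\end{align*}
Each term of the last sum equals $4$, and $\lambda_t\beta_t\geq4(n-t)$ because $\sigma_k$ is increasing. So the left side is at least $4(n-s)-o(n)$. By Proposition~\ref{Prop.Gaussian}, its exponential has mean at most $e^{2(t-s)+o(n)}$. Markov's inequality proves (\ref{Eq.Bad}).

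\medskip
\noindent\textbf{Step 2.} For each $0\leq s\leq n$, choose a set $\calG_s\subseteq\T_N$ of at most $CN^2e^{-2s}$ sites such that every site is at distance less than $R_s$ from $\calG_s$. Let $\tau$ be the pointwise maximum of the following tolls:
\begin{enumerate}
\item[(i)] $\tau_{x,n}$ for every $x\in\calG_n$;
\item[(ii)] $\tau_{x,s}$ for every $s<n$ and every $x\in\calG_s$ that is $(s,t)$-bad for some $t$;
\item[(iii)] $\tau_{x,0}$ for every rough site $x$.
\end{enumerate}
Proposition~\ref{Prop.Screening}(b), the bound (\ref{Eq.Bad}) and Lemma~\ref{Lem.Tails} give
\begin{equation}\label{Eq.TotalSize}
\frac{\E\size(\tau)}{N^2}\leq Cn^5\Bigl(e^{-2n}+\sum_{s<t}e^{-2s}e^{-2(n-s)+o(n)}+\exp(-n^{21/20})\Bigr)+Ce^{-3n}\leq e^{-2n+o(n)}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} We show that every path $\gamma$ satisfies $(w+\tau)(\gamma)\geq-2E$. We begin with two observations.

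First, cut $\gamma$ each time it reaches distance $R_n$ from the previous cut point, beginning at its starting point. Each piece lies in $B(x,2R_n)$ for some $x\in\calG_n$. By (i) and Proposition~\ref{Prop.Screening}(a), the sum of $w+\tau$ is at least $K$ on each complete piece, and at least $-K$ on the remaining piece. Thus $(w+\tau)(\gamma)\geq-K$ for every path, and $(w+\tau)(\gamma)\geq0$ if there is a complete piece.

Second, suppose that $\tau\geq\tau_{x',s}$, that an endpoint $x$ of $\gamma$ satisfies $|x-x'|<R_s$, and that $\gamma$ reaches distance $R_s$ from $x$. Follow $\gamma$ from $x$, forwards or backwards, until it first reaches that distance. This piece lies in $B(x',2R_s)$ and contributes at least $K$. The rest of $\gamma$ contributes at least $-K$, by the first observation. So $(w+\tau)(\gamma)\geq0$.

Now let $\gamma$ run from $x$ to $y$, and let $t\geq0$ be the least integer such that $\gamma$ has diameter at most $e^t$. Then $\gamma$ reaches distance $R_t$ from each of its endpoints. If $t>n$, the first observation applies. If $x$ or $y$ is rough, the second applies with $s=0$. We may therefore assume that $t\leq n$ and that neither endpoint is rough.

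If $|S_{0,t}(x)|\leq\beta_0$ and $|S_{0,t}(y)|\leq\beta_0$, then (\ref{Eq.Triangle}), (\ref{Eq.Decomposition}) and (\ref{Eq.Barrier}) give
\[
w(\gamma)\geq-2\beta_0-2n^{7/5}\geq-2E.
\]
Otherwise, suppose that $|S_{0,t}(x)|>\beta_0$; the argument for $y$ is the same. Let $s<t$ be the largest index with $|S_{s,t}(x)|>\beta_s$, and choose $x'\in\calG_s$ with $|x-x'|<R_s$. Since $x$ is not rough, (\ref{Eq.Telescope}) gives $|S_{k,t}(x)-S_{k,t}(x')|\leq2n^{7/5}$ for all $s\leq k\leq t$. Hence $x'$ is $(s,t)$-bad, and the second observation applies by (ii).

Lemma~\ref{Lem.Duality} and (\ref{Eq.TotalSize}) now yield $\E\Gamma_N(E)\leq N^2e^{-2n+o(n)}$ for all large $N$. As $\e$ is arbitrary, the upper bound in Proposition~\ref{Prop.Gain} follows.

\subsection{The lower bound}\label{Section5.2}

Let $n_1=\lfloor(1-\e)n\rfloor$ and
\[
\mu=\sum_{k=1}^{n_1}\frac{k\lambda_k}{8\pi^2}=(c_\e+o(1))n^{3/2},\qquad c_\e=\frac1{\sqrt2\,\pi}\int_0^{1-\e}\frac{t\,dt}{\sqrt{t+\e}}.
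\]
Note that $c_\e\to c_*$ as $\e\to0$. We take $o=0$ and $B=B(0,e^n)$, and choose $n$ at the end. In Steps~1 and~2 we find a deep well of the potential in $B$ by a weighted second moment argument. In Step~3 we turn such wells into disjoint profitable paths.

\medskip
\noindent\textbf{Step 1.} For $0\leq s\leq n_1$, put
\[
Y_s(x)=-\sum_{k=1}^s\lambda_kX_k(x),\qquad v_s=\sum_{k=1}^s\frac{k\lambda_k^2}{8\pi^2},
\]
and abbreviate $Y=Y_{n_1}$ and $v=v_{n_1}$. We have $v-v_s\leq4(n_1-s)$. By Proposition~\ref{Prop.Gaussian}, the number $\psi=\log\E e^{Y(x)}$ equals $v/2+o(n)$. Let $\mathcal{E}_x$ be the event that
\[
S_{0,n}(x)\leq-\mu+\e n^{3/2}\quad\text{and}\quad Y(x)-Y_s(x)\leq v-v_s+\e n\text{ for all }0\leq s\leq n_1.
\]
Let $\P_x$ be the probability measure with density $e^{Y(x)-\psi}$. For $\nu_k=O_\e(n^{-1/2})$, Proposition~\ref{Prop.Gaussian} gives
\[
\log\E_x\exp\Bigl(\sum_{k=1}^n\nu_kX_k(x)\Bigr)=-\sum_{k=1}^{n_1}\frac{k\lambda_k\nu_k}{8\pi^2}+\sum_{k=1}^n\frac{k\nu_k^2}{16\pi^2}+o(n).
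\]
We apply Markov's inequality with $\nu_k=\e n^{-1/2}$ for the first condition in $\mathcal{E}_x$, and with $\nu_k=-\frac\e4\lambda_k\mathbf{1}\{s<k\leq n_1\}$ for the others. Each condition then fails with $\P_x$-probability at most $\exp(-\e^2n/8+o(n))$. Hence
\begin{equation}\label{Eq.FirstMoment}
Z=\sum_{x\in B}e^{Y(x)-\psi}\mathbf{1}_{\mathcal{E}_x}\quad\text{satisfies}\quad\E Z=(1-o(1))|B|.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We expand $\E Z^2$ as a sum over $x,y\in B$. Since $\ell_k\leq0$, the variable $Y(x)$ is an increasing function of the edges of $T$ within distance $Ce^{n_1}$ of $x$. When the sets of edges for $x$ and $y$ are disjoint, the corresponding term is at most $1$, by (F3).

For any other pair, let $s=\min(n_1,\lfloor\log\ang{x-y}\rfloor)$. For given $x$ and $s$ there are at most $Ce^{2s}$ such sites $y$. By the definition of $\mathcal{E}_y$ and Proposition~\ref{Prop.Gaussian}, the corresponding term is at most
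\[
e^{v-v_s+\e n-2\psi}\,\E e^{Y(x)+Y_s(y)}=e^{(v-v_s)/2+\e n+o(n)}\leq e^{2(n_1-s)+\e n+o(n)}.
\]
These pairs contribute at most $|B|e^{(2-\e)n+o(n)}=o(|B|^2)$ in total. Therefore $\E Z^2\leq(1+o(1))|B|^2$, and (\ref{Eq.FirstMoment}) gives $\P(Z>0)\geq(\E Z)^2/\E Z^2=1-o(1)$.

By Lemma~\ref{Lem.Tails} and Chebyshev's inequality, with probability $1-o(1)$ the origin is not rough and $|S_{0,n}(0)|\leq n^{7/5}$. Since $d(0)=0$, we conclude from (\ref{Eq.Decomposition}) that
\begin{equation}\label{Eq.Well}
\P\Bigl(\min_{x\in B}d(x)\leq-(c_\e-2\e)n^{3/2}\Bigr)=1-o(1).
\end{equation}

\medskip
\noindent\textbf{Step 3.} Let $n$ be the least integer with $(c_\e-2\e)n^{3/2}\geq E+1$, and put $B'=B(0,e^{(1+\e)n})$. By (F5), with probability $1-o(1)$ we have
\[
B\subseteq B_U(e^{(5/4+\e)n})\subseteq B'.
\]
On this event, every site of $B$ is joined to $0$ by a path of $U$ inside $B'$. By local convergence, the same holds for $T$ with probability $1-o(1)$. The path in $T$ from $x$ to $0$ has cost $d(x)$. So by (\ref{Eq.Well}), with probability $1-o(1)$ there is a path in $B'$ that ends at $0$ and costs at most $-E-1$.

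Replacing $r$ by $-r$ preserves its law and exchanges the costs of the two orientations of every edge. Hence, with probability $1-o(1)$, there is also a path in $B'$ that starts at $0$ and costs at most $-E-1$. Concatenate the two paths and erase loops, which does not increase the cost. For large $E$, we find that with probability at least $\frac12$ the box $B'$ contains a path of cost at most $-2E-2$.

The torus contains at least $cN^2e^{-2(1+\e)n}$ disjoint translates of $B'$, and the law of $r$ is translation invariant. Choose one such path in each translate that contains one, and let $j$ be the sum of their unit flows. The paths are disjoint, and each contributes at least $2$ to the expression in (\ref{Eq.Gain}). Thus $\E\Gamma_N(E)\geq cN^2e^{-2(1+\e)n}$ for all large $N$. Since $\e$ is arbitrary and $c_\e\to c_*$, this completes the proof of Proposition~\ref{Prop.Gain}.

\section{The density of dislocations}\label{Sec.Density}

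In Section~\ref{Section6.1} we deduce Theorem~\ref{Thm.Main} from Proposition~\ref{Prop.Gain}. In Section~\ref{Section6.2} we compare the result with the calculation in \cite{LDG00}.

\subsection{Proof of Theorem~\ref{Thm.Main}}\label{Section6.1}

We first show that the ground state energy is concentrated, and then bound the number of dislocations by its difference quotients in $E$.

\medskip
\noindent\textbf{Step 1.} In a ground state, $|z_y-z_x+m(x,y)|\leq2E+\frac12$ on every edge, since otherwise changing $m(x,y)$ by one would lower the energy. Changing a single variable $z_x$ therefore changes $\calH_N(E)$ by at most $4(2E+1)$. By McDiarmid's inequality and the Borel--Cantelli lemma, for each fixed $E$ we have almost surely
\begin{equation}\label{Eq.Concentration}
N^{-2}\bigl(\calH_N(E)-\E\calH_N(E)\bigr)\to0.
\end{equation}

\medskip
\noindent\textbf{Step 2.} If $m_N$ is a ground state at core energy $E$, then $\calH_N(E')\leq\calH_N(E)+(E'-E)D(m_N)$ for every $E'\geq0$. Taking $E'=2E$ and $E'=E-1$, we get
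\[
\frac{\calH_N(2E)-\calH_N(E)}{E}\leq D(m_N)\leq\calH_N(E)-\calH_N(E-1).
\]
By (\ref{Eq.Concentration}), Lemma~\ref{Lem.Reduction} and $\Gamma_N\geq0$, it follows that almost surely
\[
\frac{\E\Gamma_N(E)-\E\Gamma_N(2E)}{E}-o(N^2)\leq D(m_N)\leq\E\Gamma_N(E-1)+o(N^2).
\]
We apply Proposition~\ref{Prop.Gain} with $\delta'=\min(\delta/2,1/10)$ in place of $\delta$. Since $(1-\delta')2^{2/3}>1+\delta'$, the term $\E\Gamma_N(2E)$ is at most half of $\E\Gamma_N(E)$ when $E$ and then $N$ are large. The factor $1/(2E)$ and the shift from $E$ to $E-1$ are absorbed by passing from $\delta'$ to $\delta$. This proves Theorem~\ref{Thm.Main}.

\subsection{Comparison with the renormalization group prediction}\label{Section6.2}

This subsection is informal and is not used in the proofs. In \cite[(13)]{LDG00}, the spacing $e^l$ of dislocations is determined by requiring that $e^{2l}$ times the Gaussian probability of a well of depth $E$ at a given site be of order one. The authors present this as a linearization of their renormalization group equation. In our model the potential at scale $e^l$ has variance $l^2/(16\pi^2)$ to leading order, by (\ref{Eq.Variances}). The condition becomes $2l=8\pi^2E^2/l^2$, which gives the density
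\[
e^{-2l}=\exp\bigl(-(32\pi^2E^2)^{1/3}\bigr).
\]
By Theorem~\ref{Thm.Main}, the true density is smaller: it is $e^{-2l}$ with $E\sim c_*l^{3/2}$.

At this value of $l$, a box of side $e^l$ contains on average about $\exp(2l-8\pi^2c_*^2l)=e^{2l/9}$ sites of depth $E$. However, this average is dominated by rare clusters, each produced by one unusually large fluctuation at an intermediate scale. The bad boxes of Section~\ref{Section5.1} locate these clusters, and Proposition~\ref{Prop.Screening} shows that each of them can lower the energy by at most a power of $l$. The density of dislocations is thus governed by the number of clusters and not by the number of deep sites.

\begin{thebibliography}{ABKS14}

\bibitem[ABKS14]{ABKS14} Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh. Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem. \emph{Forum Math. Sigma}, 2:e24, 2014.

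\bibitem[AO16]{AO16} L.-P.~Arguin and F.~Ouimet. Extremes of the two-dimensional Gaussian free field with scale-dependent variance. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13:779--808, 2016.

\bibitem[BHN97]{BHN97} R.~Bacher, P.~de~la~Harpe and T.~Nagnibeda. The lattice of integral flows and the lattice of integral cuts on a finite graph. \emph{Bull. Soc. Math. France}, 125:167--198, 1997.

\bibitem[BM11]{BM11} M.~T.~Barlow and R.~Masson. Spectral dimension and random walks on the two dimensional uniform spanning tree. \emph{Comm. Math. Phys.}, 305:23--57, 2011.

\bibitem[Bor74]{Bor74} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem[BD14]{BD14} J.~Breuer and M.~Duits. The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles. \emph{Adv. Math.}, 265:441--484, 2014.

\bibitem[BP93]{BP93} R.~Burton and R.~Pemantle. Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. \emph{Ann. Probab.}, 21:1329--1371, 1993.

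\bibitem[CO82]{CO82} J.~L.~Cardy and S.~Ostlund. Random symmetry-breaking fields and the $XY$ model. \emph{Phys. Rev. B}, 25:6899, 1982.

\bibitem[CL95]{CL95} O.~Costin and J.~L.~Lebowitz. Gaussian fluctuation in random matrices. \emph{Phys. Rev. Lett.}, 75:69--72, 1995.

\bibitem[FZ12]{FZ12} M.~Fang and O.~Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.}, 17(67), 2012.

\bibitem[FM92]{FM92} T.~Feder and M.~Mihail. Balanced matroids. In \emph{Proc. 24th ACM Symposium on Theory of Computing}, pages 26--38, 1992.

\bibitem[FU96]{FU96} Y.~Fukai and K.~Uchiyama. Potential kernel for two-dimensional random walk. \emph{Ann. Probab.}, 24:1979--1992, 1996.

\bibitem[GS24]{GS24} C.~Garban and A.~Sep\'ulveda. Statistical reconstruction of the GFF and KT transition. \emph{J. Eur. Math. Soc.}, 26:639--694, 2024.

\bibitem[GLD95]{GLD95} T.~Giamarchi and P.~Le~Doussal. Elastic theory of flux lattices in the presence of weak disorder. \emph{Phys. Rev. B}, 52:1242, 1995.

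\bibitem[HF94]{HF94} T.~Hwa and D.~S.~Fisher. Vortex glass phase and universal susceptibility variations in planar arrays of flux lines. \emph{Phys. Rev. Lett.}, 72:2466, 1994.

\bibitem[Ken00]{Ken00} R.~Kenyon. The asymptotic determinant of the discrete Laplacian. \emph{Acta Math.}, 185:239--286, 2000.

\bibitem[Kis15]{Kis15} N.~Kistler. Derrida's random energy models. In \emph{Correlated Random Systems: Five Different Methods}, Lecture Notes in Math. 2143. Springer, 2015.

\bibitem[LDG00]{LDG00} P.~Le~Doussal and T.~Giamarchi. Dislocations and Bragg glasses in two dimensions. \emph{Physica C}, 331:233--240, 2000. arXiv:cond-mat/9810218.

\bibitem[Mid98]{Mid98} A.~A.~Middleton. Disorder-induced topological defects in a $d=2$ elastic medium at zero temperature. arXiv:cond-mat/9807374, 1998.

\bibitem[MZ08]{MZ08} G.~Mikhalkin and I.~Zharkov. Tropical curves, their Jacobians and theta functions. In \emph{Curves and Abelian Varieties}, Contemp. Math. 465, pages 203--230, 2008.

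\bibitem[PR00]{PR00} F.~O.~Pfeiffer and H.~Rieger. Dislocations in the ground state of the solid-on-solid model on a disordered substrate. \emph{J. Phys. A}, 33:2489, 2000. arXiv:cond-mat/9912351.

\bibitem[Sos02]{Sos02} A.~Soshnikov. Gaussian limit for determinantal random point fields. \emph{Ann. Probab.}, 30:171--187, 2002.

\bibitem[TD90]{TD90} J.~Toner and D.~P.~DiVincenzo. Super-roughening: a new phase transition on the surfaces of crystals with quenched bulk disorder. \emph{Phys. Rev. B}, 41:632, 1990.

\bibitem[ZL98]{ZL98} C.~Zeng and P.~L.~Leath. Application of polynomial algorithms to a random elastic medium. arXiv:cond-mat/9810154, 1998.

\bibitem[ZLF99]{ZLF99} C.~Zeng, P.~L.~Leath and D.~S.~Fisher. Absence of two-dimensional Bragg glasses. \emph{Phys. Rev. Lett.}, 82:1935, 1999. arXiv:cond-mat/9807281.

\end{thebibliography}
\end{document}
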